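\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psite}{\vec p_{c,\mathrm{site}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Fluctuations in planar random growth models from a covariance bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bates and Chatterjee that planar first-passage times, last-passage times and polymer free energies fluctuate on a scale of at least $\sqrt{\log n}$. It consists of the Cauchy--Schwarz inequality and a Peierls count, and quotes only exponential decay in subcritical percolation. It needs no moment or continuity assumption, and it gives a stronger conclusion: every unit interval has probability $O(1/\sqrt{\log n})$.
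\end{abstract}

\maketitle

\section{Introduction}

First-passage percolation (FPP), last-passage percolation (LPP) and directed polymers in the plane are expected to have fluctuations of order $n^{1/3}$ at distance $n$. For general weights, the known lower bound is $\sqrt{\log n}$. It was proved for all three models by Bates and Chatterjee \cite{BC}, and independently for FPP by Damron, Hanson, Houdr\'e and Xu \cite{DHHX}. The first proof perturbs the whole environment, controls the perturbation in total variation, and follows its effect through a sequence of annuli. The second applies Sperner's theorem to a conditional expectation. To handle a large atom at the smallest weight, both rely on Marchand's strict inequality for time constants \cite{Marchand} and on a form of the shape theorem. Elboim \cite{Elboim} later found a short proof for FPP with absolutely continuous weights, based on a Mermin--Wagner estimate.

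This paper gives one simpler argument for all three models, covering every distribution allowed in the $\sqrt{\log n}$ theorems of \cite{BC,DHHX}. Let $F$ be the passage time, and truncate it just outside a given unit interval. While $F$ lies in that interval, the truncation responds whenever the weights near a typical point of the optimal path are made favorable. A bounded random variable, however, cannot be strongly correlated with many nearly independent events. So $F$ is rarely in the interval.

Bounding the correlations of $F$ itself with the individual weights is the classical route to variance lower bounds, due to Wehr and Aizenman \cite{WA} and Newman and Piza \cite{NP}. We change that method in two ways. Truncating $F$ turns the variance bound into a bound on the probability of an interval. Using small balls in place of single weights makes it unnecessary to compare time constants.

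Section \ref{sec:method} proves a general criterion. Section \ref{sec:results} defines the models and states the results, and Section \ref{sec:proofs} checks the criterion for each model.

\section{General method for bounding the probability of an interval}\label{sec:method}

\subsection{Definitions}

We use the notion of fluctuations from \cite{Chatterjee,BC}.

\begin{defn}\label{def:fluct}
Random variables $F_n$ have \emph{fluctuations of order at least} $\delta_n$ if, for some $c_1,c_2>0$ and all large $n$, every closed interval of length at most $c_1\delta_n$ contains $F_n$ with probability at most $1-c_2$.
\end{defn}

All our theorems will have the form
\begin{equation}\label{eq:goal}
\P(a\le F_n\le b)\le \frac{C(1+b-a)}{\sqrt{\log n}}\qquad\text{for all $a\le b$ and $n\ge2$.}
\end{equation}
This implies fluctuations of order at least $\sqrt{\log n}$, with $c_1=1/(4C)$ and $c_2=1/2$.

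Write $|x|$ for the $\ell^1$ norm on $\Z^2$, and $B_r(x)=\{z:|z-x|\le r\}$, with $B_r=B_r(0)$. For $r\ge1$, the sphere $\partial B_r(x)=\{z:|z-x|=r\}$ has $4r$ points. A \emph{path} is a finite sequence of vertices, each adjacent to the next. The \emph{weights of} a ball are those of its vertices, or of the edges with both ends in it, according to the model.

\subsection{The covariance bound}

Let $X=(X_i)$ be i.i.d.\ weights on the edges or on the vertices of $\Z^2$. Let $F=f(X)$, where $f$ is measurable, real-valued, and nondecreasing in each weight. Fix an integer $L\ge1$ and a number $u$ with $\P(X_i\le u)>0$.

Let $A_x$ be the event that all weights of $B_L(x)$ are at most $u$. Its probability $q>0$ does not depend on $x$. Form $X^x$ from $X$ by replacing each weight of $B_L(x)$ that exceeds $u$ with an independent sample from the law of $X_i$ given $X_i\le u$. Then $X^x\le X$, and $X^x$ has the law of $X$ given $A_x$. Put
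\[
F^x=f(X^x),\qquad \Delta_x=\min(F-F^x,1)\ge0 .
\]

\begin{lemma}\label{lem:cov}
For every $a\in\R$ and every finitely supported $w:\Z^2\to[0,\infty)$,
\[
\E\Big[\one_{\{a\le F\le a+1\}}\sum_x w_x\Delta_x\Big]\le K\Big(\sum_x w_x^2\Big)^{1/2},
\qquad\text{where } K=\frac{\sqrt{\#B_{2L}}}{q}.
\]
\end{lemma}

\begin{proof}
Let $\phi(t)=\max(-1,\min(t-a,1))$. This function is nondecreasing, and it has slope one on $[a-1,a+1]$, so
\[
\one_{\{a\le F\le a+1\}}\Delta_x\le\phi(F)-\phi(F^x).
\]
Also $\E\phi(F^x)=q^{-1}\E[\phi(F)\one_{A_x}]$. Since $|\phi|\le1$, the Cauchy--Schwarz inequality shows that the expectation in the lemma is at most
\[
\frac1q\,\E\Big[\phi(F)\sum_x w_x(q-\one_{A_x})\Big]
\le\frac1q\Big(\Var\sum_x w_x\one_{A_x}\Big)^{1/2}.
\]
The events $A_x$ and $A_z$ are independent when $|x-z|>2L$. Hence the variance is at most $\sum_{|x-z|\le2L}w_xw_z\le\#B_{2L}\sum_xw_x^2$.
\end{proof}

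For an indicator function of independent bits, this is the familiar bound on the influences of a monotone event; see \cite[Chapter 2]{OD}. Truncations of the passage time also appear, on the scale $\sqrt{\log n}$, in \cite{DHHX}. Ahlberg and de la Riva \cite{AR} relate influences to probabilities of intervals in the opposite direction, using the latter to bound the former.

\subsection{Slow vertices}

Suppose that each vertex $x$ is declared \emph{fast} or \emph{slow} according to the weights of $B_L(x)$, in such a way that
\begin{equation}\label{eq:rare}
\P(x\text{ is fast})\le(48L)^{-2}\qquad\text{for every }x.
\end{equation}
For an integer $r\ge1$, let $G_r$ be the event that every path from $0$ to a vertex of norm at least $r$ visits at least $r/(6L)$ distinct slow vertices of $B_r$. The next lemma is a standard Peierls count, of the kind used in \cite{Kesten,vdBK}.

\begin{lemma}\label{lem:peierls}
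If \eqref{eq:rare} holds, then $\P(G_r^{\mathrm c})\le2^{-r/(3L)}$.
\end{lemma}

\begin{proof}
Let $k=\lceil r/(3L)\rceil$ and take a path as in the definition of $G_r$. Set $x_1=0$. For $i<k$, let $x_{i+1}$ be the position of the path at its last visit to $B_{3L}(x_i)$. By induction this ball lies in $B_{3Li}\subset B_{r-1}$, so the path ends outside it. Therefore $|x_{i+1}-x_i|=3L$, and the later points $x_{i+2},\dots,x_k$ lie outside $B_{3L}(x_i)$. In particular, $x_1,\dots,x_k$ belong to $B_r$ and the balls $B_L(x_i)$ are pairwise disjoint.

There are at most $(12L)^k$ sequences with these properties, and for each of them the events $\{x_i\text{ is fast}\}$ are independent. If $G_r$ fails, then some such sequence has at least $k/2$ fast terms. Summing over the sequence and the set of its fast terms gives
\[
\P(G_r^{\mathrm c})\le(12L)^k\,2^k\,(48L)^{-k}=2^{-k}.\qedhere
\]
\end{proof}

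\subsection{The criterion}

\begin{prop}\label{prop:main}
Assume \eqref{eq:rare}, and let $n\ge2$ and $\delta\in(0,1]$. Suppose that for almost every realization there is a probability measure $\mu$, on paths $\gamma$ from $0$ to $\partial B_n$, such that
\begin{equation}\label{eq:gain}
F-F^x\ge\delta\,\mu(\gamma\text{ visits }x)\qquad\text{for every slow }x\in B_{n-L}.
\end{equation}
Then $F$ satisfies the bound \eqref{eq:goal}, with $C$ depending only on $L$, $q$ and $\delta$.
\end{prop}

\begin{proof}
It suffices to bound the probability of $E=\{a\le F\le a+1\}$, because $[a,b]$ is covered by at most $1+b-a$ unit intervals. By enlarging $C$ we may assume $n\ge2L$. Put $m=n-L$ and $h=\sum_{r=1}^m1/r$, so that $h\ge1$ and $h\ge\log(m+1)\ge\frac12\log n$.

For $1\le r\le m$, summing \eqref{eq:gain} over the slow vertices of $B_r$ gives
\begin{equation}\label{eq:linear}
\sum_{x\in B_r}\Delta_x\ge\frac{\delta r}{6L}\qquad\text{on }G_r .
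\end{equation}
Take $w_x=\sum_{r=1}^m r^{-2}\one_{\{|x|\le r\}}$. Then $w_0\le2$, and $w_x\le2/|x|$ for $x\neq0$, so
\[
\sum_xw_x^2\le4+\sum_{j=1}^m4j\cdot\frac4{j^2}\le20h .
\]
By Lemma \ref{lem:cov}, \eqref{eq:linear} and Lemma \ref{lem:peierls},
\[
K\sqrt{20h}\ \ge\ \sum_{r=1}^m\frac1{r^2}\,\E\Big[\one_E\sum_{x\in B_r}\Delta_x\Big]
\ \ge\ \frac{\delta}{6L}\sum_{r=1}^m\frac{\P(E)-2^{-r/(3L)}}{r}.
\]
Since $\sum_r2^{-r/(3L)}<\infty$, this gives $h\,\P(E)\le C\sqrt h$, as required.
\end{proof}

Newman and Piza \cite{NP} obtain their logarithm from a similar summation over concentric sets. Weights of size $1/|x|$ also appear in \cite{Chatterjee,BC,Elboim}.

\section{The growth models: definitions, background, and results}\label{sec:results}

Let $p_c=1/2$, $\vec p_c$ and $\psite$ be the critical probabilities of bond, directed bond, and directed site percolation on $\Z^2$. A path is \emph{directed} if each of its steps is $(1,0)$ or $(0,1)$.

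\subsection{First-passage percolation}

Give the edges of $\Z^2$ i.i.d.\ weights $X_e\in[0,\infty)$. Let $T(\gamma)$ be the sum of the weights along a path $\gamma$, and let $T(0,y)$ be the infimum of $T(\gamma)$ over paths from $0$ to $y$. With $s=\essinf X_e$, we assume
\begin{equation}\label{eq:fpp}
\P(X_e=s)<\begin{cases}p_c&\text{if }s=0,\\ \vec p_c&\text{if }s>0.\end{cases}
\end{equation}

\begin{thm}\label{thm:fpp}
Under \eqref{eq:fpp} there is a constant $C$, depending only on the law of $X_e$, such that for all $|y|\ge2$ and $a\le b$,
\[
\P\big(a\le T(0,y)\le b\big)\le\frac{C(1+b-a)}{\sqrt{\log|y|}}.
\]
In particular, if $|y_n|\ge n$, then $T(0,y_n)$ has fluctuations of order at least $\sqrt{\log n}$.
\end{thm}

Since $p_c\le\vec p_c$, this contains \cite[Theorem 3.1]{BC}, which assumes $\P(X_e=s)<p_c$. It also contains \cite[Theorem 3.3]{BC}, which treats $s>0$ under an extra moment condition, and the main theorem of \cite{DHHX}, which assumes exactly \eqref{eq:fpp}. When the atom at $s$ is larger than the threshold in \eqref{eq:fpp}, fluctuations are bounded in some directions; see \cite[Remark 1]{DHHX}.

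Before these works, Newman and Piza \cite{NP} had shown that the variance is at least $c\log|y|$ when $\E X_e^2<\infty$. Fluctuation bounds were due to Pemantle and Peres \cite{PP} for exponential weights, and to Chatterjee \cite{Chatterjee} for a class of smooth densities.

\begin{remark}
Ahlberg and de la Riva \cite{AR} asked whether the probability of an interval of fixed length tends to zero uniformly in its position. Elboim \cite{Elboim} proved the bound of Theorem \ref{thm:fpp} for absolutely continuous weights, and \cite{AR} records the discrete case as open. Dembin and Elboim \cite{DE} have related estimates for crossings of thin rectangles with two-valued weights. Theorem \ref{thm:fpp} answers the question for every law satisfying \eqref{eq:fpp}. This includes the uniform law on two positive values studied in \cite{AR}, because $\vec p_c>1/2$ \cite{Durrett}.
\end{remark}

Bates and Chatterjee also prove a separate bound of order $n^{1/8-\varepsilon}$ in directions of curvature of the limit shape. That result rests on an estimate confining geodesics to a cylinder, which we do not reprove. Remark \ref{rem:cylinder} shows how such an estimate combines with our method.

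\subsection{Last-passage percolation}

Now give the vertices i.i.d.\ real weights $X_v$. For a directed path $\gamma=(\gamma_0,\dots,\gamma_n)$, put $H(\gamma)=\sum_{i=1}^nX_{\gamma_i}$. For $y\in\Z_+^2$, the last-passage time $M(y)$ is the maximum of $H(\gamma)$ over directed paths from $0$ to $y$. With $S=\esssup X_v\in(-\infty,\infty]$, we assume
\begin{equation}\label{eq:lpp}
\P(X_v=S)<\psite .
\end{equation}

\begin{thm}\label{thm:lpp}
Under \eqref{eq:lpp} there is a constant $C$, depending only on the law of $X_v$, such that for all $y\in\Z_+^2$ with $|y|\ge2$ and all $a\le b$,
\[
\P\big(a\le M(y)\le b\big)\le\frac{C(1+b-a)}{\sqrt{\log|y|}}.
\]
\end{thm}

This implies \cite[Theorem 3.8]{BC}. For geometric and exponential weights, Johansson \cite{Johansson} established the true order $n^{1/3}$.

\subsection{Directed polymers}

Keep the same vertex weights. For $\beta>0$ and a nonempty deterministic set $\Gamma$ of directed $n$-step paths from $0$, let
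\[
Z(\Gamma)=\sum_{\gamma\in\Gamma}e^{\beta H(\gamma)}.
\]

\begin{thm}\label{thm:polymer}
Under \eqref{eq:lpp} there is a constant $C$, depending only on $\beta$ and the law of $X_v$, such that for all $n\ge2$, all such $\Gamma$, and all $a\le b$,
\[
\P\big(a\le\log Z(\Gamma)\le b\big)\le\frac{C(1+b-a)}{\sqrt{\log n}}.
\]
\end{thm}

Taking all directed $n$-step paths gives \cite[Theorem 3.9]{BC}, and fixing the endpoint gives its point-to-point version. A logarithmic variance bound was proved earlier by Piza \cite{Piza} under additional assumptions.

\section{Proofs of the theorems}\label{sec:proofs}

We quote one classical fact; see \cite{Menshikov,AB} for the general theory. For the three cases we need, see respectively \cite[Theorem 5.4]{Grimmett}, \cite[Section 7]{Durrett} and \cite[Theorem 7]{Griffeath}.

\begin{thm}[Subcritical decay]\label{thm:decay}
Consider bond, directed bond, or directed site percolation on $\Z^2$, with parameter strictly below the critical one. There are $C,c>0$ such that, for all $L\ge1$, the probability that an open path joins $0$ to $\partial B_L$ is at most $Ce^{-cL}$. In the last two models the path must be directed, and in the last its starting site need not be open.
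\end{thm}

Each proof has two parts. Part 1 defines the fast vertices and checks \eqref{eq:rare}. Part 2 checks \eqref{eq:gain}.

\subsection{Proof of Theorem \ref{thm:fpp}}

\textbf{Part 1.} Let $\tau_x$ be the least passage time of a path in $B_L(x)$ from $x$ to $\partial B_L(x)$. Almost surely all weights are at least $s$, so $\tau_x\ge sL$. Consider what equality requires. If $s=0$, a path of edges of weight $0$ must join $x$ to $\partial B_L(x)$. If $s>0$, there must be such a path with exactly $L$ edges, all of weight $s$. Both its coordinates are then monotone, so it is directed up to one of four reflections.

In either case, \eqref{eq:fpp} and Theorem \ref{thm:decay} give $\P(\tau_x=sL)\le4Ce^{-cL}$. Fix $L$ so that this is less than $(48L)^{-2}$. By continuity of measure, we can then fix $\delta\in(0,1]$ with
\[
\P(\tau_x<sL+3\delta)\le(48L)^{-2}.
\]
Call $x$ fast if $\tau_x<sL+3\delta$. Then \eqref{eq:rare} holds.

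\textbf{Part 2.} Take $F=T(0,y)$, $n=|y|$ and $u=s+\delta/L$, noting that $\P(X_e\le u)>0$. Let $\mu$ be the point mass at any path $\gamma$ from $0$ to $y$ with $T(\gamma)\le F+\delta$. If $\gamma$ avoids $x$, then \eqref{eq:gain} just says $F^x\le F$.

Suppose $\gamma$ visits a slow vertex $x\in B_{n-L}$. As $|y-x|\ge L$, the path goes on to hit $\partial B_L(x)$, first at some vertex $z$. Its segment from $x$ to $z$ costs at least $sL+3\delta$. Replace that segment by an $L$-step path from $x$ to $z$. The replacement lies in $B_L(x)$, so in the environment $X^x$ it costs at most $Lu=sL+\delta$. The rest of $\gamma$ costs no more than before. Thus
\[
F^x\le T(\gamma)-2\delta\le F-\delta .
\]
This is \eqref{eq:gain}, and Proposition \ref{prop:main} proves the theorem. \qed

\medskip
The shortcut in Part 2 is an elementary form of the local modification of van den Berg and Kesten \cite{vdBK}. It is easy here because we need not control where the new optimal path goes.

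\begin{remark}\label{rem:cylinder}
Assume \eqref{eq:fpp}, let $V\subset\Z^2$ be finite and nonempty, and let $J$ be the event that some minimizing path from $0$ to $y$ stays in $V$. Let $n=|y|\ge2L$. Using that path in Part 2 gives $\sum_{x\in V}\Delta_x\ge\delta(n-L)/(6L)$ on $J\cap G_{n-L}$. Lemma \ref{lem:cov} with $w=\one_V$ and Lemma \ref{lem:peierls} then yield
\[
\P\big(\{a\le T(0,y)\le b\}\cap J\big)\le C(1+b-a)\frac{\sqrt{\#V}}{n}.
\]
So if $\P(J)$ is bounded below for sets with $\#V=O(n^{7/4+2\varepsilon})$, the fluctuations are of order at least $n^{1/8-\varepsilon}$.
\end{remark}

\subsection{Proof of Theorems \ref{thm:lpp} and \ref{thm:polymer}}

\textbf{Part 1.} Choose $t\in\R$ and $\eta\in(0,1]$ such that
\[
\P(X_v\ge t)>0\qquad\text{and}\qquad\P(X_v>t-\eta)<\psite .
\]
If $S=\infty$, take $\eta=1$ and $t$ large. If $S<\infty$, take $t=S-\eta$ with $\eta$ small, using \eqref{eq:lpp}. Call $x$ fast if some directed $L$-step path from $x$ has weight greater than $t-\eta$ at every vertex after $x$. By Theorem \ref{thm:decay}, we can fix $L$ so that \eqref{eq:rare} holds.

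\textbf{Part 2.} Apply Section \ref{sec:method} to the weights $-X_v$, with $u=-t$. Both $-M(y)$ and $-\log Z(\Gamma)$ are nondecreasing functions of these weights. In terms of $X$, the modification at $x$ lowers no weight and makes every weight of $B_L(x)$ at least $t$. We mark the modified quantities with a superscript $x$.

Let $x\in B_{n-L}$ be slow. A directed $n$-step path from $0$ that visits $x$ takes at least $L$ further steps, and one of the next $L$ vertices has weight at most $t-\eta$. So every directed $n$-step path $\gamma$ from $0$ satisfies
\begin{equation}\label{eq:directed}
H^x(\gamma)-H(\gamma)\ge\eta\,\one_{\{\gamma\text{ visits }x\}}.
\end{equation}

For Theorem \ref{thm:lpp}, take $F=-M(y)$ and $n=|y|$, and let $\mu$ be the point mass at a maximizing path. Applied to that path, \eqref{eq:directed} gives \eqref{eq:gain} with $\delta=\eta$.

For Theorem \ref{thm:polymer}, take $F=-\log Z(\Gamma)$ and $\mu(\gamma)=e^{\beta H(\gamma)}/Z(\Gamma)$ for $\gamma\in\Gamma$. As in \cite{BC}, we use Jensen's inequality, which together with \eqref{eq:directed} gives
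\[
F-F^x=\log\sum_{\gamma\in\Gamma}\mu(\gamma)\,e^{\beta(H^x(\gamma)-H(\gamma))}\ge\beta\eta\,\mu(\gamma\text{ visits }x).
\]
This is \eqref{eq:gain} with $\delta=\min(\beta\eta,1)$. Both theorems now follow from Proposition \ref{prop:main}, since \eqref{eq:goal} is unaffected by a change of sign. \qed

\end{document}
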